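# A short proof of the high-dimensional bound for polycubes, and the sharp second term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\lambda_d$ be the growth constant of polycubes (site animals) in $\mathbb Z^d$. Georgakopoulos and Panagiotis proved that $\lambda_d\le 2de-5e/2+O(1/\log d)$. We give a half-page, self-contained proof, with explicit error term $e/(2d-3)$. A refinement gives $\lambda_d\le(2d-3)e+O(1/d)$, the missing half of a conjecture of Barequet, Barequet and Rote. We also prove the matching lower bound without the lace expansion.

## 1. Introduction

An *animal* is a finite connected subset of $\mathbb Z^d$ containing $0$. Let $a_n$ be the number of animals with $n$ sites, and put
$$\lambda_d=\lim_{n\to\infty}a_n^{1/n}.$$
The limit exists by Klarner's concatenation argument [12]. It is denoted $\dot a(\mathbb Z^d)$ in [7].

### Previous results

Eden's encoding [6] gives $\lambda_d\le(2d-3/2)e$; see [2, 3]. Barequet, Barequet and Rote [2] proved that $\lambda_d=2de-o(d)$. They conjectured that
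$$\lambda_d=(2d-3)e+O(1/d),$$
in agreement with a nonrigorous expansion of Peard and Gaunt [14]. Barequet and Shalah [3] extended the twig method of Klarner and Rivest [13] to obtain $\lambda_d\le(2d-2)e+1/(2d-2)$. For $d=2$, Bui [5] has replaced twigs by recurrences.

The best asymptotic bounds that I know to be stated in the literature are those of Georgakopoulos and Panagiotis [7, Theorems 3.4 and 4.1]:
$$(2d-3)e-O(1/d)\ \le\ \lambda_d\ \le\ (2d-\tfrac52)e+O(1/\log d).$$

The upper bound is the main theorem reproved here. Its original proof sorts animals by their ratio of perimeter to size. It counts the animals of large perimeter using Eden's encoding, a sum of products of binomial coefficients, and Stirling's formula. It treats the others by a separate percolation inequality, and then chooses the cutoff between the two regimes.

The lower bound in [7] rests on the expansion of the site percolation threshold that Heydenreich and Matzke [10] obtained by the lace expansion.

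### What is new

**Theorem 1.** *For every $d\ge2$,*
$$\lambda_d\le\Big(2d-\frac52\Big)e+\frac{e}{2d-3}.$$

This contains [7, Theorem 4.1], and Section 2 is its entire proof. We grow an animal at random, with odds chosen so that one lower bound on the probability holds for every animal of size $n$. No perimeter classes, coefficient estimates or outside lemmas are needed.

The novelty of Theorem 1 is its proof. A bound of the same strength can be extracted from [3], although it is not stated there. That paper uses a system of $2^{2d-2}+1$ twigs with oriented contexts to bound the number of polycubes by the coefficient of $x^{n-1}$ in $((1+x)^{2d-2}+x^2)^n$, and one can evaluate at $x=1/(2d-3)$. Our proof needs no twig system either.

The same method determines the second term.

**Theorem 2.** *As $d\to\infty$, $\ \lambda_d=(2d-3)e+O(1/d)$.*

To my knowledge the upper bound (Section 3) is new, and it settles the conjecture above. The lower bound is due to [7]. Section 4 gives a new, elementary proof of it, whose only outside inputs are Klarner's concatenation inequality and the BK inequality. Sections 3 and 4 are not needed for Theorem 1.

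### Borrowed ideas

The exploration below is Eden's [6]. Bounding a count by using that probabilities sum to at most one is Kesten's argument; see [9]. The observation that a turn saves one neighbour appears in [7], and a related observation underlies [3, 13]. Credits for the lower bound are given in Section 4.

## 2. Proof of Theorem 1

**Growing an animal.** Start with the list $(0)$ and process its entries in order. When $v$ is processed, call a neighbour of $v$ *fresh* if it is neither $0$ nor adjacent to an entry preceding $v$. Let $F(v)$ be the set of fresh neighbours. Choose a set $C(v)\subseteq F(v)$ of *children* of $v$, and append them to the list in lexicographic order. Stop when all entries have been processed.

A nonzero site adjacent to some entry is fresh for exactly one entry, namely the first one adjacent to it. Hence every animal $X$ is produced by the choices $C(v)=F(v)\cap X$. If the choices are random and $P(X)$ is the probability of this run, then $\sum_X P(X)\le1$. So
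$$a_n\le\max_{|X|=n}\frac1{P(X)}.\tag{1}$$

**A turn saves a neighbour.** Let $v\ne0$ have parent $u$. The neighbours of $v$ are its parent, which is not fresh, the site $2v-u$ *ahead* of $v$, and $2d-2$ *sideways* neighbours. By convention, all neighbours of $0$ are ahead of $0$. Call $v$ *straight* if it is ahead of its parent, and *bent* otherwise.

If $v$ is bent and $w$ is its grandparent, then $w,u,v$ are three corners of a unit square. The fourth corner $v+w-u$ is a sideways neighbour of $v$. It is adjacent to $w$, so it is not fresh. Put $r=2d-3$. Then a bent vertex has at most $r$ fresh sideways neighbours, and a straight vertex has at most $r+1$.

**The random rule.** Fix $x>0$. Accept each fresh neighbour $y$ independently with probability $\omega(y)/(1+\omega(y))$, where
$$\omega(y)=\begin{cases}x(1+x)&\text{if $y$ is ahead},\\ x&\text{if $y$ is sideways}.\end{cases}$$
Writing $Z(v)=\prod_{y\in F(v)}(1+\omega(y))$, we have
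$$\frac1{P(X)}=Z(0)\prod_{v\in X\setminus\{0\}}\frac{Z(v)}{\omega(v)},\qquad Z(0)=(1+x+x^2)^{2d}.$$
For bent $v$,
$$\frac{Z(v)}{\omega(v)}\le\Lambda:=\frac{(1+x+x^2)(1+x)^r}{x}.$$
For straight $v$, the numerator and denominator of this bound both gain a factor $1+x$, so the same bound holds. By (1), $a_n\le Z(0)\Lambda^{n-1}$, and therefore $\lambda_d\le\Lambda$. Taking $x=1/r$ gives
$$\lambda_d\le\frac{(r+1)^{r+1}}{r^r}+\frac{(1+1/r)^r}{r}\le e\Big(r+\frac12\Big)+\frac er .$$
The last step uses concavity of the logarithm:
$$\log\frac{(r+1)^{r+1}}{r^r}=1+\int_r^{r+1}\log t\,dt\le1+\log\Big(r+\frac12\Big).\qquad\blacksquare$$

## 3. The upper bound in Theorem 2

From now on $D=2d\ge6$. Constants in $O(\cdot)$ are absolute unless a subscript indicates otherwise. We keep the growth procedure and use one further observation: a right angle between siblings also saves a neighbour.

**Counting right angles.** For $S\subseteq F(u)$, let $\rho_u(S)$ be the number of unordered pairs $\{v,w\}\subseteq S\cup\{\text{parent of }u\}$ with $v-u\perp w-u$. For $u=0$, omit the parent.

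Consider a pair counted by $\rho_u(C(u))$, with $w$ listed before $v$. Then $v$ is a child of $u$. Its neighbour $v+w-u$ differs from $u$ and is adjacent to $w$, so it is not fresh. For a given $v$, different $w$ give different such neighbours. Parents are not fresh either. So the run producing any animal $X$ of size $n$ satisfies
$$\sum_{u\in X}\big(|F(u)|+\rho_u(C(u))\big)\le(D-1)n+1.\tag{2}$$

**The random rule.** Define $x\in(0,1)$ by
$$\log(1+x)=\frac1D+\frac2{D^2},\qquad\text{so that}\qquad\frac1x=D-\frac52+O(1/D).$$
When processing $u$, choose $C(u)=S$ with probability $x^{|S|}e^{-\rho_u(S)/D}/Z(u)$, where now
$$Z(u)=\sum_{S\subseteq F(u)}x^{|S|}e^{-\rho_u(S)/D}.$$
Clearly $Z(0)\le(1+x)^D=O(1)$. We claim that, for $u\neq0$,
$$\log Z(u)\le\frac{|F(u)|}{D}+\frac1{2D}+O(D^{-2}).\tag{3}$$

To prove this, put $m=|F(u)|$ and $t=m/D\in[0,1]$. Let $S$ contain each element of $F(u)$ independently with probability $q=x/(1+x)=1/D+O(D^{-2})$, and write $\rho=\rho_u(S)$. Then
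$$Z(u)=(1+x)^m\,\mathbb E\,e^{-\rho/D}.$$
Each of the $D$ directions at $u$ is perpendicular to all but one of the others. Together with $(t-1)^2\ge0$, this gives
$$\mathbb E\rho\ \ge\ (m-1)q+\frac{m(m-2)}2q^2\ \ge\ t+\frac{t^2}2-O(1/D)\ \ge\ 2t-\frac12-O(1/D).$$
Also $\rho\le\binom{|S|+1}2\le|S|^2$, and $|S|$ is binomial with bounded mean, so $\mathbb E\rho^2=O(1)$. Using $\log a\le a-1$, and $e^{-s}\le1-s+s^2/2$ for $s\ge0$, we obtain
$$\log\mathbb E\,e^{-\rho/D}\le-\frac{\mathbb E\rho}D+O(D^{-2})\le-\frac{2m}{D^2}+\frac1{2D}+O(D^{-2}).$$
Adding $m\log(1+x)=m/D+2m/D^2$ proves (3).

**Conclusion.** By (2) and (3), every animal $X$ of size $n$ satisfies
$$\begin{aligned}\log\frac1{P(X)}&=(n-1)\log\frac1x+\sum_{u\in X}\Big(\frac{\rho_u(C(u))}D+\log Z(u)\Big)\\&\le n\Big(\log\frac1x+1-\frac1{2D}+O(D^{-2})\Big)+O(1).\end{aligned}$$
So (1) gives
$$\lambda_d\le e\Big(D-\frac52+O(1/D)\Big)\Big(1-\frac1{2D}+O(D^{-2})\Big)=(D-3)e+O(1/D).\qquad\blacksquare$$

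## 4. The lower bound in Theorem 2

Georgakopoulos and Panagiotis [7, 8] turn upper bounds on the percolation threshold into lower bounds on $\lambda_d$. Lemma 3 below is a finite-size version of their inequality. It lets us avoid locating the threshold, because a mean cluster size of $D^3$ is already enough.

Lemma 4 supplies this mean size by path decompositions in the style of Aizenman and Newman [1]. Working at a mean cluster size polynomial in the dimension is an idea I recall from van der Hofstad and Slade's work on the hypercube [11].

### Preliminaries

Declare each site open independently with probability $p\in(0,1)$. Write $u\to v$ if there is a path from $u$ to $v$ whose sites, except possibly $u$, are all open. In particular, $u\to u$ always holds. Put
$$\tau(u,v)=\mathbb P(u\to v),\qquad K=\{v:0\to v\},\qquad\chi=\mathbb E|K|\in[1,\infty].$$
By translation invariance, summing $\tau(u,v)$ over either variable gives $\chi$.

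We use two classical results.

- **Concatenation** [12]. The numbers $A_n=a_n/n$ of animals up to translation satisfy $A_mA_n\le A_{m+n}$. Hence $a_n\le n\lambda_d^n$.
- **The BK inequality** [4; 9, Section 2.3]. Increasing events *occur disjointly* if they are witnessed by pairwise disjoint sets of open sites. For finitely many increasing events depending on finitely many sites, the probability of disjoint occurrence is at most the product of their probabilities. This extends to the events $u\to v$ by exhausting $\mathbb Z^d$ with boxes.

Let $B$ be either a finite box containing $0$ or all of $\mathbb Z^d$. Define $K_B$ as we defined $K$, using only paths in $B$. Let $\partial K_B$ be the set of sites of $B\setminus K_B$ adjacent to $K_B$.

For $y\in B\setminus\{0\}$, consider the event that $0\to y'$ within $B\setminus\{y\}$ for some neighbour $y'$ of $y$. This event is independent of the state of $y$. We have $y\in K_B$ exactly when it occurs and $y$ is open, and $y\in\partial K_B$ exactly when it occurs and $y$ is closed. Summing over $y$ gives
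$$\mathbb E|\partial K_B|=\frac{1-p}p\big(\mathbb E|K_B|-1\big).\tag{4}$$

Finally, let $\|\cdot\|$ be the $\ell^1$ norm, and let $W_\ell(z)$ be the number of $\ell$-step walks from $0$ to $z$. We need the standard bound
$$W_\ell(z)=O_\ell\big(D^{(\ell-\|z\|)/2}\big).\tag{5}$$
To see it, note that the axes in the support of $z$ take at least $\|z\|$ steps, and any other axis that is used takes at least two. So at most $(\ell-\|z\|)/2$ other axes are used. Once the set of axes used is fixed, there are at most $(2\ell)^\ell$ walks.

### Large clusters give many animals

Put
$$\varphi(p)=\log\frac1p+\frac{1-p}p\log\frac1{1-p}.$$

**Lemma 3.** *If $\chi>M\ge3$, then*
$$\log\lambda_d\ge\varphi(p)-\frac{\varphi(p)+\log(2M^3)}M.$$

*Proof.* By monotone convergence there is a finite box $B$ with $\mu:=\mathbb E|K_B|\ge M$. Let $\pi$ be the law of $K_B$. Then $\pi(K_B)=p^{|K_B|-1}(1-p)^{|\partial K_B|}$, so (4) gives
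$$\mathbb E[-\log\pi(K_B)]=(\mu-1)\varphi(p).$$
The weights $Q(X)=\lambda_d^{-|X|}/(2|X|^3)$, summed over all animals, total at most $\sum_n1/(2n^2)<1$. By Jensen's inequality, $\mathbb E\log\big(Q(K_B)/\pi(K_B)\big)\le0$. Hence, using Jensen's inequality once more,
$$(\mu-1)\varphi(p)\le\mathbb E[-\log Q(K_B)]\le\mu\log\lambda_d+\log(2\mu^3).$$
Divide by $\mu$, and note that $(\varphi(p)+\log(2\mu^3))/\mu$ is decreasing for $\mu\ge3$. $\blacksquare$

### When clusters are large

**Lemma 4.** *There is an absolute constant $c>0$ such that, if $p\le1/(D-3)$ and $\chi\le D^3$, then*
$$\frac1p\ge D-\frac52-\frac cD.$$

*Proof.* The set $K$ is almost surely finite. Run the growth procedure with $C(v)=F(v)\cap K$. The parent relation makes $K$ a rooted tree. The sets $F(v)$ partition $(K\cup\partial K)\setminus\{0\}$, so (4) gives
$$\mathbb E\sum_{v\in K}|F(v)|=\frac{\chi-1}p.\tag{6}$$

Let $N_\ell$ be the number of unordered pairs $\{v,w\}\subseteq K$ with $\|v-w\|=2$ and tree distance $\ell$. Only even $\ell$ occur, because $\mathbb Z^d$ is bipartite.

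Suppose $v\ne0$ has parent $u$, and $y\ne u$ is a neighbour of $v$ that is not fresh. Then $y\ne0$, since every neighbour of $0$ in $K$ is a child of $0$. So $y$ is adjacent to some $w$ listed before $v$, and $\|v-w\|=2$. Charge $(v,y)$ to one such pair $\{v,w\}$.

Two distinct sites have at most two common neighbours, so each pair receives at most two charges. If its tree distance is $2$, then $w$ is the grandparent or a sibling of $v$. In that case $u$ is one of the common neighbours, and the pair receives at most one charge. Therefore
$$\sum_{v\in K}|F(v)|\ge(D-1)|K|-N_2-2\sum_{\ell\ge4}N_\ell.\tag{7}$$

We now bound the expectations of the $N_\ell$. In each case below, $u$ denotes the last common ancestor of $v$ and $w$, which may be one of them. Note that $p\le2/D$.

*Case $\ell=2$.* There are at most $|K|$ grandparent–grandchild pairs. For a pair of siblings, the events $\{0\to u\}$ and $\{v,w\text{ open}\}$ occur disjointly. By the BK inequality and $p\le1/(D-3)$,
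$$\mathbb EN_2\le\chi+\binom D2p^2\chi\le\Big(\frac32+O(1/D)\Big)\chi.$$

*Case $4\le\ell\le34$.* The tree path from $v$ to $w$ has $\ell$ sites other than $u$. They are open, and they avoid the tree path from $0$ to $u$. Given $u$, there are $\ell+1$ choices for its position on the path and at most $D^2$ choices for $w-v$. So by (5) there are $O(D^{\ell/2+1})$ possible paths. By the BK inequality,
$$\mathbb EN_\ell\le\chi\,p^\ell\,O(D^{\ell/2+1})=O(\chi D^{1-\ell/2})=O(\chi/D).$$

*Case $\ell\ge36$.* Name the pair so that $v$ is at least $18$ generations below $u$. Let $\gamma$ consist of the first $18$ steps of the tree path from $u$ to $v$, and let $u'$ be its endpoint. The four events
$$\{0\to u\},\qquad\{u\to w\},\qquad\{\gamma\setminus\{u\}\text{ is open}\},\qquad\{u'\to v\}$$
occur disjointly. By (5), $p^{18}W_{18}(u'-u)=O(D^{-9})$ uniformly in $u$ and $u'$. So the BK inequality gives
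$$\begin{aligned}\mathbb E\sum_{\ell\ge36}N_\ell&\le O(D^{-9})\sum_u\tau(0,u)\sum_w\tau(u,w)\sum_{v:\,\|v-w\|=2}\ \sum_{u'}\tau(u',v)\\&=O(\chi^3D^{-7}).\end{aligned}$$
This is $O(\chi/D)$, because $\chi^2\le D^6$.

Taking expectations in (7) and using (6), we get
$$\frac\chi p\ge\Big(D-\frac52-O(1/D)\Big)\chi.$$
Dividing by $\chi$ proves the lemma. $\blacksquare$

### Completion of the proof

Let $D\ge\max(6,4c)$, and define $p$ by
$$\frac1p=D-\frac52-\frac{2c}D.$$
Then $p\le1/(D-3)$, so Lemma 4 forces $\chi>D^3$. We have $\varphi(p)=\log(1/p)+1-p/2+O(p^2)$. Thus Lemma 3 with $M=D^3$ gives
$$\log\lambda_d\ge\varphi(p)-O(D^{-3}\log D)\ge\log\frac1p+1-\frac p2-O(D^{-2}).$$
Hence
$$\lambda_d\ge e\Big(\frac1p-\frac12\Big)-O(1/D)\ge(D-3)e-O(1/D).$$
Together with Section 3, this proves Theorem 2. $\blacksquare$
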